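\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\D}{\mathbf{D}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\pr}{\partial}
\newcommand{\rH}{r_{\mathcal H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\mathsf d}
\newcommand{\ee}{\mathsf e}
\newcommand{\jj}{\mathsf j}
\newcommand{\kk}{\mathsf k}
\newcommand{\mm}{\mathsf m}
\newcommand{\nn}{\mathsf n}
\newcommand{\bb}{\mathsf b}
\newcommand{\yy}{\mathsf y}
\newcommand{\II}{\mathcal I}
\newcommand{\FF}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Div}{div}

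\begin{document}

\title[Outgoing energy estimates for wave maps in Kerr spaces]{A short proof of the outgoing energy estimate for the linearized wave-map equation in Kerr spaces with small angular momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ernst potential of a Kerr spacetime is a stationary wave map into the hyperbolic plane. For small angular momentum, Ionescu and Klainerman proved a weighted energy and Morawetz estimate for its axially symmetric linear perturbations. We give a short, self-contained proof of their theorem, with the same norms, source terms and range of parameters. The exterior region is handled by two explicit multipliers without cutoffs, and positivity of the lower order terms comes down to one quadratic and one quartic polynomial.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

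In axial symmetry the Einstein vacuum equations couple a reduced metric to a wave map with values in the hyperbolic plane, see \cite{We}. Ionescu and Klainerman \cite{IK} proposed, as a model for the stability problem of the Kerr family, to keep the metric fixed and perturb only the map. Their main theorem is a linear estimate for this model, from which they deduce decay of the outgoing energy. Stogin \cite{St1} later showed that estimates of this strength suffice for the nonlinear problem. Our purpose is to give a simpler proof of the linear estimate.

\subsection{The Kerr metric and the linearized system}
Let $0\le a<M$ and
\[
\Delta=r^2+a^2-2Mr,\qquad q^2=r^2+a^2\cos^2\theta,\qquad \Sigma^2=(r^2+a^2)^2-a^2\Delta\sin^2\theta .
\]
In Boyer--Lindquist coordinates $(\bar t,r,\theta,\bar\varphi)$ the metric is
\begin{equation}\label{metric}
\g=-\frac{q^2\Delta}{\Sigma^2}d\bar t^{\,2}+\frac{\Sigma^2\sin^2\theta}{q^2}\Big(d\bar\varphi-\frac{2aMr}{\Sigma^2}d\bar t\Big)^2+\frac{q^2}{\Delta}dr^2+q^2d\theta^2 .
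\end{equation}
Fix a smooth function $\chi(r)\in[0,1]$ with $\chi=1$ for $r\le 9M/4$ and $\chi=0$ for $r\ge 5M/2$. We always use the coordinates $(t,r,\theta,\varphi)$ given by
\[
dt=d\bar t+\chi\frac{2Mr}{\Delta}dr,\qquad d\varphi=d\bar\varphi+\chi\frac a\Delta dr,
\]
in which $\g$ is smooth across the horizon $r=\rH:=M+\sqrt{M^2-a^2}$. Let $\Sigma_t^c$ be the part of a level set of $t$ where $r>c$. We write $dV_t$ for its induced measure and $dV$ for the spacetime measure.

The Ernst potential of $\pr_\varphi$ is the pair
\begin{equation}\label{AB}
A=\frac{\Sigma^2\sin^2\theta}{q^2},\qquad B=-2aM(3\cos\theta-\cos^3\theta)-\frac{2a^3M\sin^4\theta\cos\theta}{q^2}.
\end{equation}
It is classical (see \cite{We}) that it solves the wave-map equations
\begin{equation}\label{ernst}
A\square A=\D A\cdot\D A-\D B\cdot\D B,\qquad A\square B=2\D A\cdot\D B,
\end{equation}
where the dot is contraction with $\g$. Linearizing in the direction $(A\phi,A\psi)$, and allowing sources, one obtains
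\begin{equation}\label{system}
\begin{split}
\square\phi+2\frac{\D B}{A}\cdot\D\psi-2\frac{\D B\cdot\D B}{A^2}\phi+2\frac{\D B\cdot\D A}{A^2}\psi&=\NN_\phi,\\
\square\psi-2\frac{\D B}{A}\cdot\D\phi-\frac{\D A\cdot\D A+\D B\cdot\D B}{A^2}\psi&=\NN_\psi .
\end{split}
\end{equation}

\subsection{Precise statement of the theorem}

\begin{definition}\label{spaces}
The space $\mathbf H^m(\Sigma^c_t)$ consists of the pairs $(\phi,\psi)$ of real functions in $H^m(\Sigma_t^c)$ such that
$r^{-i}(\pr_\theta-2\cot\theta)^i\pr_r^j\psi\in L^2(\Sigma_t^c)$ for $1\le i+j\le m$, with the corresponding norm.
\end{definition}

Let $\chi_{\ge4M}$ be smooth and increasing, equal to $0$ for $r\le 4M$ and to $1$ for $r\ge 6M$. Set $L=\chi_{\ge 4M}(r)\big(\pr_r+\frac r{r-2M}\pr_t\big)$. For small $a/M$, let $r^*$ be the root near $3M$ of $r^3-3Mr^2+a^2r+Ma^2$. For $\Psi=(\phi,\psi)$ the outgoing energy, the bulk integral and the source density are
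\begin{align*}
\mathcal E^c_\alpha(t)&=\int_{\Sigma_t^c}\frac{r^\alpha}{M^\alpha}\Big\{|L\Psi|^2+\frac{|\pr_\theta\Psi|^2+\psi^2/\sin^2\theta+M^2(|\pr_r\Psi|^2+|\pr_t\Psi|^2)+|\Psi|^2}{r^2}\Big\}dV_t,\\
\mathcal B^c_\alpha(t_1,t_2)&=\int_{t_1\le t\le t_2,\ r>c}\frac{r^\alpha}{M^\alpha}\Big\{\frac{|L\Psi|^2}r+\frac{M^2|\pr_r\Psi|^2+|\Psi|^2}{r^3}\\
&\hspace{11em}+\frac{(r-r^*)^2}{r^5}\Big(|\pr_\theta\Psi|^2+\frac{\psi^2}{\sin^2\theta}+M^2|\pr_t\Psi|^2\Big)\Big\}dV,\\
e(g,\NN)&=|\NN|\Big[(Lg)^2+\frac{M^2[(\pr_rg)^2+(\pr_tg)^2]+g^2}{r^2}\Big]^{1/2}.
\end{align*}

\begin{theorem}[Ionescu--Klainerman \cite{IK}]\label{main}
There is an absolute constant $\bar\ep>0$ with the following property. Let $M>0$, $a\in[0,\bar\ep M]$, $c_0\in[\rH-\bar\ep M,\rH]$ and $T\ge0$. Let $(\phi,\psi)\in C^k([0,T]:\mathbf H^{4-k}(\Sigma_t^{c_0}))$, $0\le k\le4$, be a solution of \eqref{system} independent of $\varphi$. Then, for all $\alpha\in(0,2)$ and $0\le t_1\le t_2\le T$,
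\[
\mathcal B_\alpha^{c_0}(t_1,t_2)+\mathcal E_\alpha^{c_0}(t_2)\le C_\alpha\mathcal E_\alpha^{c_0}(t_1)+C_\alpha\int_{t_1\le t\le t_2,\ r>c_0}\frac{r^\alpha}{M^\alpha}\big[e(\phi,\NN_\phi)+e(\psi,\NN_\psi)\big]dV,
\]
where $C_\alpha$ depends only on $\alpha$.
\end{theorem}

\subsection{Earlier work}
We know of two earlier derivations.
\begin{enumerate}
\item The proof in \cite{IK} builds on the multiplier of Marzuola--Metcalfe--Tataru--Tohaneanu \cite{MMTT}. This contains a logarithm which has to be truncated near the horizon, and the resulting errors are balanced against a redshift current. A further current is constructed for the potential of the $\psi$ equation, and a fourth, with several transition regions, for the weights at infinity.
\item Stogin \cite{St1} proves energy and Morawetz estimates, and an estimate for a weighted multiple of $\pr_t$. He transfers them to new unknowns, one of which lives on a $7+1$ dimensional spacetime, and combines them with weighted estimates near spacelike infinity. See also his thesis \cite{St2}.
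\end{enumerate}

Several ingredients of our proof are known. The redshift and $r$-weighted multipliers are due to Dafermos--Rodnianski \cite{DR1}, \cite{DR2}. The use of the two weights $r^\alpha$ and $r^{\alpha-2}$ on spacelike slices, and the existence of a conserved energy for \eqref{system}, come from \cite{IK}. For $a=0$ our Morawetz function is $1-9M^2/r^2$, which Johnson \cite{Jo} used for the Regge--Wheeler and Zerilli equations. Holzegel--Mavrogiannis--Velozo Ruiz \cite{HMV} treated the scalar wave equation on Schwarzschild by one smooth multiplier and the completion of a square, with no redshift; we follow their scheme with a different function.

We add two observations. The first is that Johnson's function also works for the scalar equation, spherical mean included, and hence for the whole system. The second is that one explicit deformation of $\pr_t$, see \eqref{xieta}, replaces the separate energy, Lagrangian, weighted $\pr_t$ and $r^p$ estimates. No estimate from these papers is assumed below.

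\subsection{Organization}
Section \ref{identities} contains the reduced system and the divergence identity, and section \ref{ideas} explains the choice of multipliers. The polynomial inequalities are checked in section \ref{schw}, and Theorem \ref{main} is proved in section \ref{proof}. The change of unknowns is carried out in the appendix.

\section{The main algebraic identities}\label{identities}

By scaling we take $M=1$. We assume that $\bar\ep$ is small; in particular $r\ge c_0\ge3/2$. The constants in $\lesssim$, $\gtrsim$, $\approx$ are absolute unless a subscript is shown. A prime denotes the $r$ derivative of a coefficient.

\subsection{The reduced system}
Let
\[
\rho=\sqrt{r^2+a^2},\quad \mu=\frac{\Delta}{\rho^2},\quad v=\frac\mu{\rho^2},\quad \nu=\chi(1-\mu),\quad \kappa=a^2\sin^2\theta,\quad z=1-\frac{r^*}r .
\]
Note that $|\mu|,|z|\le1$. On axially symmetric functions the tortoise derivative is $R=\mu\pr_r+\nu\pr_t$. We set
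\begin{equation}\label{Lpm}
L_\pm=\pr_t\pm R=(1\pm\nu)\pr_t\pm\mu\pr_r,\qquad\text{where}\quad 1+\nu\approx1,\quad \frac{1-\nu}\mu=\chi+\frac{1-\chi}\mu\approx1 .
\end{equation}
In particular $\mu^{-1}L_-$ has smooth bounded coefficients.

We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and norm of $L^2((0,\pi),\sin\theta\,d\theta)$. For $u=(u_1,u_2)$ let $Ju=(u_2,-u_1)$ and
\[
\Lambda=-\frac1{\sin\theta}\pr_\theta\sin\theta\,\pr_\theta+\diag\Big(0,\frac4{\sin^2\theta}\Big),\qquad
\|\nabla u\|^2:=\la\Lambda u,u\ra=\|\pr_\theta u\|^2+4\Big\|\frac{u_2}{\sin\theta}\Big\|^2 .
\]
Angular operators are understood as bilinear forms on the space where $\|u\|+\|\nabla u\|<\infty$. On this space an integration by parts gives
\begin{equation}\label{poincare}
\|\nabla u\|^2-6\|u_2\|^2=\|\pr_\theta u_1\|^2+\|\pr_\theta u_2-2\cot\theta\,u_2\|^2\ge0 .
\end{equation}
There are no boundary terms, since $\int u_2^2/\sin\theta\,d\theta<\infty$.

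\begin{lemma}\label{reduced}
The function $u=\rho\cdot(\phi,\psi)$ satisfies
\begin{equation}\label{eq}
\PP u:=L_+L_-u+v(\Lambda+P-\kappa\pr_t^2)u=\mu(F+G),
\end{equation}
where
\[
F=-\frac{q^2}\rho(\NN_\phi,\NN_\psi),\qquad G=J\big(2bRu+(\mu b)'u\big),\qquad b=\frac{\pr_rB}A,\qquad |b|+r|b'|\lesssim ar^{-5}.
\]
Here $P=r^{-1}\diag(2,-6)+\widetilde P(r)$, and $\widetilde P(r)$ is a symmetric angular operator with
\begin{equation}\label{Ptilde}
|\la\widetilde Pu,u\ra|+r|\la\widetilde P'u,u\ra|\lesssim ar^{-2}\|u\|\big(\|u\|+\|\nabla u\|\big).
\end{equation}
\end{lemma}

This is a direct substitution, given in the appendix. Define
\begin{equation}\label{Q}
\Theta=\|\nabla u\|^2+\la\kappa\pr_tu,\pr_tu\ra,\qquad Q=\Theta+\la Pu,u\ra\approx\Theta+r^{-1}\|u\|^2 .
\end{equation}
The equivalence follows from \eqref{Ptilde} and from $6r^{-1}\|u_2\|^2\le\frac23\Theta$, a consequence of \eqref{poincare}.

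\subsection{The divergence identity}

\begin{proposition}\label{identity}
Let $X=\xi(r)L_++\eta(r)L_-$. Then, for $r\neq\rH$,
\begin{equation}\label{div}
2\mu^{-1}\la\PP u,Xu\ra=\pr_t\ee+\pr_r\jj+\kk,
\end{equation}
where
\begin{align*}
\ee&=\frac{1-\nu}\mu\big(\xi\|L_+u\|^2+\eta vQ\big)+\frac{1+\nu}\mu\big(\eta\|L_-u\|^2+\xi vQ\big)-\frac2{\rho^2}\la\kappa\pr_tu,Xu\ra,\\
\jj&=-\xi\|L_+u\|^2+\eta\|L_-u\|^2+(\xi-\eta)vQ,\\
\kk&=\xi'\|L_+u\|^2-\eta'\|L_-u\|^2-\big((\xi-\eta)v\big)'Q-(\xi-\eta)v\la P'u,u\ra .
\end{align*}
At points where $\xi\ge0$ and $\mu\eta\ge0$ we have
\begin{equation}\label{coercive}
|\jj|\lesssim\ee\approx\dd[\xi,\eta]:=\xi\|L_+u\|^2+\frac\eta\mu\|L_-u\|^2+\frac{\xi+\mu\eta}{r^2}Q .
\end{equation}
\end{proposition}

\begin{proof}
Since $L_+$ and $L_-$ commute,
\[
2\la L_+L_-u,Xu\ra=L_-\big(\xi\|L_+u\|^2\big)+L_+\big(\eta\|L_-u\|^2\big)+\mu\xi'\|L_+u\|^2-\mu\eta'\|L_-u\|^2 .
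\]
Since $\Lambda+P$ is symmetric and $X$ commutes with $\pr_t$,
\[
2v\la(\Lambda+P-\kappa\pr_t^2)u,Xu\ra=vXQ-\mu(\xi-\eta)v\la P'u,u\ra-2\pr_t\big(v\la\kappa\pr_tu,Xu\ra\big).
\]
Moreover $vXQ=L_+(\xi vQ)+L_-(\eta vQ)-\mu((\xi-\eta)v)'Q$. Adding these and using \eqref{Lpm} we get \eqref{div}.

The bound $|\jj|\lesssim\dd[\xi,\eta]$ is clear. By \eqref{Lpm}, the sum of the first two terms of $\ee$ is comparable to $\dd[\xi,\eta]$. The third is at most $2ar^{-2}\Theta^{1/2}(\xi\|L_+u\|+|\eta|\|L_-u\|)\lesssim a\,\dd[\xi,\eta]$ in absolute value.
\end{proof}

In the exterior $r>\rH$ we use the two densities
\[
\dd_0=\|L_+u\|^2+r^{-2}\big(\mu^{-1}\|L_-u\|^2+Q\big),\qquad
\mm=r^{-3}\|Ru\|^2+z^2r^{-3}\Theta+r^{-4}\|u\|^2 .
\]
Notice that $\dd_0\gtrsim r^{-2}(\|\pr_tu\|^2+\|Ru\|^2)+r^{-3}\|u\|^2$ and $\mm\gtrsim z^2r^{-3}Q$. Since $J$ is antisymmetric, the product of $G$ with $\pr_tu$ is an exact divergence:
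\begin{equation}\label{Gdiv}
2\la G,\pr_tu\ra=-\pr_t\ee_G-\pr_r\jj_G,\qquad \ee_G=2\mu\la bJu,\pr_ru\ra,\qquad \jj_G=-2\mu\la bJu,\pr_tu\ra .
\end{equation}
Recalling that $\mu\pr_r=R-\nu\pr_t$, we have in the exterior
\begin{equation}\label{Gbound}
|\ee_G|+|\jj_G|\lesssim a\,\dd_0,\qquad \|G\|\lesssim ar^{-7/2}\mm^{1/2}.
\end{equation}

We integrate our identities over the regions $t_1\le t\le t_2$, $c\le r\le\ell(t):=n+C_0(t_2-t)$, with $C_0\ge0$ fixed and $n\to\infty$. The integral of $\pr_t\ee+\pr_r\jj$ over such a region is
\begin{equation}\label{stokes}
\Big[\int_c^{\ell(t)}\ee\,dr\Big]_{t=t_1}^{t=t_2}-\int_{t_1}^{t_2}\jj(t,c)\,dt+\int_{t_1}^{t_2}(C_0\ee+\jj)(t,\ell(t))\,dt .
\end{equation}
These calculations are justified by Definition \ref{spaces}. Indeed, with $\pr=(\pr_t,\pr_r)$, it shows that $\|\pr^{\le2}u\|$ and $\|\nabla\pr^{\le1}u\|$ are square integrable on bounded subsets of $[0,T]\times[c_0,\infty)$, so our currents are in $W^{1,1}$ on such sets. It also gives
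\begin{equation}\label{finite}
\sup_{t\in[0,T]}\int_{\rH}^\infty\big(\dd_0+\mm+\|u\|^2\big)\,dr<\infty .
\end{equation}

\subsection{The theorem in terms of $u$}
Let $\nn=\|\pr_tu\|^2+\|\pr_ru\|^2+\|\nabla u\|^2+\|u\|^2$ and
\begin{align*}
E^c(t)&=\int_c^\infty\big(r^\alpha\|L_+u\|^2+r^{\alpha-2}\nn\big)\,dr,\\
K^c&=\int_{t_1}^{t_2}\!\!\int_c^\infty\Big(z^2r^{\alpha-1}\|L_+u\|^2+r^{\alpha-3}\big(z^2\nn+\|\pr_ru\|^2+\|u\|^2\big)\Big)\,dr\,dt,\\
\II&=E^{c_0}(t_1)+\sum_{j=1}^2\int_{t_1}^{t_2}\!\!\int_{c_0}^\infty\Big\la|F_j|,\ r^\alpha|L_+u_j|+r^{\alpha-1}\big(|\pr_tu_j|+|\pr_ru_j|+|u_j|\big)\Big\ra\,dr\,dt .
\end{align*}
For $r\ge6$ we have $L_+=(1-2/r)L+O(r^{-3})\pr_r$. Hence, for any function $g$ and all $r\ge c_0$,
\[
\big|\rho^{-1}L_+(\rho g)-(1-2/r)Lg\big|\lesssim r^{-1}\big(|\pr_tg|+|\pr_rg|+|g|\big).
\]
Also $z\approx1-2/r\approx1$ on the support of $L$, and $dV$, $dV_t$ have coordinate densities $\approx r^2\sin\theta$ (see the appendix). It follows that $\mathcal E_\alpha^{c_0}\approx E^{c_0}$, that $\mathcal B_\alpha^{c_0}\lesssim K^{c_0}$, and that $\II$ is bounded by the right-hand side in Theorem \ref{main}. So it suffices to prove
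\begin{equation}\label{goal}
E^{c_0}(t_2)+K^{c_0}\lesssim_\alpha\II ,
\end{equation}
and we may assume that $\II<\infty$.

\section{Main ideas in the proof}\label{ideas}

We apply Proposition \ref{identity} three times.

The first multiplier is $\pr_t+fR$, with $f=1-(r^*/r)^2$, and it controls $\mm$. Its $L_-$ component is $O(r^{-2})$, so its boundary terms are bounded by the outgoing density $\dd_0$. We do not try to make them positive. The singular potential is part of $\Lambda$, which is independent of $r$. The angular coupling of $\phi$ and $\psi$ is part of the symmetric operator $P$, so it enters the bulk with a factor $f$, which vanishes on the trapped set.

The second multiplier is $\xi L_++\eta L_-$, with
\begin{equation}\label{xieta}
\xi=1+\ep z^3r^\alpha,\qquad \eta=\xi^{1-2/\alpha}.
\end{equation}
The function $\xi$ increases like $r^\alpha$ and $\eta$ decreases like $r^{\alpha-2}$. These are the weights required in the energy, and their derivatives are the weights required in the bulk. For $\ep=0$ the multiplier is the Killing field $2\pr_t$, and the unfavorable bulk terms turn out to be bounded by $\ep\iint\mm$. Its energy, on the other hand, dominates $\dd_0$ uniformly in $\ep$. For small $\ep$ the two estimates therefore close each other.

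The third multiplier is a redshift field. It is used only after the exterior estimate is complete, so it does not have to be matched with the other two.

\section{A calculation in the Schwarzschild spacetime}\label{schw}

Define
\begin{equation}\label{fwh}
f=1-\frac{(r^*)^2}{r^2},\qquad w=\mu f',\qquad h=\frac{6(5r-12)}{r^5},
\end{equation}
\[
W_1=-f\Big(\frac{2v}r\Big)'-\frac12(\mu w')'-(\mu h)',\qquad W_2=-f\Big(6v-\frac{6v}r\Big)'-\frac12(\mu w')' .
\]

\begin{lemma}\label{positive}
If $\bar\ep$ is small then, for $r\ge\rH$,
\[
f'\approx r^{-3},\qquad -fv'\approx z^2r^{-3},\qquad W_1-\frac{h^2}{2f'}\gtrsim r^{-4},\qquad W_2\gtrsim r^{-3}.
\]
\end{lemma}

\begin{proof}
The first bound is clear. The second follows from $f=z(1+r^*/r)$ and
\[
-\tfrac12\rho^6v'=r^3-3r^2+a^2r+a^2=(r-r^*)\big(r^2+(r^*-3)r-a^2/r^*\big).
\]
Put $x=1/r$. The functions $\mu$, $f$, $r^2v$, $r^3w$, $r^4h$ are smooth in $(a,x)$ up to $x=0$. Hence so are $r^4(W_1-h^2/(2f'))$ and $r^3W_2$. Since $\rH\to2$ as $a\to0$, it is enough, by compactness, to show that these two functions are strictly positive for $a=0$ and $x\in[0,1/2]$.

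For $a=0$ we have $\mu=1-2x$, $v=x^2-2x^3$, $f=1-9x^2$, $w=18x^3-36x^4$, and
\begin{align*}
-\tfrac12(\mu w')'&=-108x^5+630x^6-864x^7,\\
-f(2v/r)'&=(1-9x^2)(6x^4-16x^5),\\
-f(6v-6v/r)'&=(1-9x^2)(12x^3-54x^4+48x^5),\\
-(\mu h)'&=120x^5-660x^6+864x^7,\\
h^2/(2f')&=x^5(5-12x)^2 .
\end{align*}
Therefore
\[
W_1-\frac{h^2}{2f'}=\frac{6r^2-29r+36}{r^6},\qquad W_2=\frac{6\,(2r^4-9r^3-28r^2+186r-216)}{r^7}.
\]
The quadratic has discriminant $-23$. The quartic is positive for $r\ge2$ because
\[
4(2r^4-9r^3-28r^2+186r-216)=(r-2)(2r+9)(2r-7)^2+(2r^2-5r+18).
\]
The values at $x=0$ are $6$ and $12$, which completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

In the first two subsections $r>\rH$. We write $\int_{t}$ for the integral in $dr$ over $(\rH,\infty)$ at time $t$, and $\iint$ for the integral in $dr\,dt$ over $(\rH,\infty)\times[t_1,t_2]$. The flux through the horizon is
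\[
\FF=\int_{t_1}^{t_2}\|L_+u\|^2(t,\rH)\,dt<\infty .
\]
If $\xi$ and $\eta$ are smooth up to the horizon, then $\jj=-\xi\|L_+u\|^2$ there, because $v$ and $L_-$ vanish. Also $\jj_G=0$ there.

\subsection{The trapped set}

\begin{lemma}\label{morawetz}
We have $\displaystyle\iint\mm\lesssim\int_{t_2}\dd_0+\FF+\II$.
\end{lemma}

\begin{proof}
Let $f,w,h$ be as in \eqref{fwh}, and take $\xi=(1+f)/2$, $\eta=(1-f)/2$, so that $X=\pr_t+fR$. Since $|\xi|\lesssim1$ and $|\eta|\lesssim r^{-2}$, and since $\ee,\jj$ are linear in $(\xi,\eta)$, the bound \eqref{coercive} gives $|\ee|+|\jj|\lesssim\dd_0$. The bulk term is
\[
\kk=f'\big(\|\pr_tu\|^2+\|Ru\|^2-vQ\big)-fv'\Theta-f\la(vP)'u,u\ra .
\]
The product rule also gives
\begin{equation}\label{lagr}
\begin{split}
\mu^{-1}\la\PP u,wu\ra={}&\mu^{-1}(\pr_t\yy_1+R\yy_2)+f'\big(\|Ru\|^2-\|\pr_tu\|^2+vQ\big)\\
&-\tfrac12(\mu w')'\|u\|^2-(\mu h)'\|u_1\|^2-2h\la u_1,Ru_1\ra,
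\end{split}
\end{equation}
where
\[
\yy_1=w\la(1-\kappa v)\pr_tu,u\ra,\qquad \yy_2=-w\la Ru,u\ra+\tfrac12\mu w'\|u\|^2+\mu h\|u_1\|^2 .
\]
(The terms containing $h$ in \eqref{lagr} add up to zero.) Notice that $|\yy_1|+|\yy_2|\lesssim\mu\,\dd_0$.

We add \eqref{div} and \eqref{lagr}, and use \eqref{eq} and \eqref{Gdiv}. The result is
\begin{equation}\label{id1}
\pr_t\ee_1+\pr_r\jj_1+\kk_1=\la F,2Xu+wu\ra+\la G,2fRu+wu\ra+f\la(v\widetilde P)'u,u\ra,
\end{equation}
with $\ee_1=\ee+\ee_G+\mu^{-1}(\yy_1+\nu\yy_2)$, $\jj_1=\jj+\jj_G+\yy_2$, and
\begin{align*}
\kk_1={}&2f'\Big\|Ru_1-\frac h{2f'}u_1\Big\|^2+2f'\|Ru_2\|^2-fv'\big(\Theta-6\|u_2\|^2\big)\\
&+\Big(W_1-\frac{h^2}{2f'}\Big)\|u_1\|^2+W_2\|u_2\|^2 .
\end{align*}
All five terms are nonnegative, by Lemma \ref{positive} and \eqref{poincare}. Since $|h/f'|\lesssim r^{-1}$, the same lemma gives $\kk_1\gtrsim\mm$. By \eqref{Gbound} and \eqref{Ptilde},
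\[
|\la G,2fRu+wu\ra|\lesssim a\,\mm,\qquad |f\la(v\widetilde P)'u,u\ra|\lesssim a|z|r^{-5}\|u\|\big(\|u\|+\|\nabla u\|\big)\lesssim a\,\mm ,
\]
so these two terms are absorbed by $\kk_1$. The term containing $F$ has integral $\lesssim\II$.

Finally, $|\ee_1|+|\jj_1|\lesssim\dd_0$, $\int_{t_1}\dd_0\lesssim\II$, and $\jj_1=-\xi\|L_+u\|^2$ on the horizon. We integrate \eqref{id1}, using \eqref{stokes} with $c=\rH$ and $C_0=0$. By \eqref{finite} the outer boundary term tends to zero along a sequence $n\to\infty$, and the lemma follows.
\end{proof}

\subsection{The outgoing energy}

\begin{lemma}\label{exterior}
For every $c>2$ we have $E^c(t_2)+K^c\lesssim_{\alpha,c}\II$.
\end{lemma}

\begin{proof}
Let $p=z^3r^\alpha$, and let $\xi=1+\ep p$, $\eta=\xi^{1-2/\alpha}$ as in \eqref{xieta}. For $\ep>0$ small, depending on $\alpha$, we have
\begin{equation}\label{sizes}
\tfrac12\le\xi\le r^\alpha,\qquad r^{\alpha-2}\le\eta\le2,\qquad \xi\approx_{\alpha,\ep}r^\alpha,\qquad \eta\approx_{\alpha,\ep}r^{\alpha-2}.
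\end{equation}
Below, $c_\alpha$ and $C_\alpha$ denote positive constants independent of $\ep$.

Write $X=\xi L_++\eta L_-=2\pr_t+\widetilde X$, where $\widetilde X=(\xi-1)L_++(\eta-1)L_-$. By \eqref{eq}, \eqref{div} and \eqref{Gdiv},
\begin{equation}\label{id2}
\pr_t\ee_2+\pr_r\jj_2+\kk-2\la G,\widetilde Xu\ra=2\la F,Xu\ra,\qquad \ee_2=\ee+2\ee_G,\quad \jj_2=\jj+2\jj_G .
\end{equation}
Put $\dd=\dd[\xi,\eta]$, so that $\dd\ge\dd_0/2$. By \eqref{coercive} and \eqref{Gbound} we have $\ee_2\approx\dd$ and $|\jj_2|\le C_0\ee_2$, with absolute constants.

\smallskip
\emph{Step 1: the bulk term.} Let $\bb=z^2\big[r^{\alpha-1}\|L_+u\|^2+r^{\alpha-3}(\|L_-u\|^2+Q)\big]$. We claim that
\begin{equation}\label{bulk}
\kk-2\la G,\widetilde Xu\ra\ge\ep\big[c_\alpha\bb-C_\alpha\big(\mm+r^{\alpha-4}\|u\|^2\big)\big].
\end{equation}
For the first two terms of $\kk$ we use
\[
\xi'=\ep z^2r^{\alpha-1}\Big(\alpha+(3-\alpha)\frac{r^*}r\Big)\approx_\alpha\ep z^2r^{\alpha-1},\qquad
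-\eta'=\Big(\frac2\alpha-1\Big)\xi^{-2/\alpha}\xi'\gtrsim_\alpha\ep z^2r^{\alpha-3}.
\]

For the third term write $\xi-\eta=\Gamma(\xi)$, where $\Gamma(s)=s-s^{1-2/\alpha}$. This function is concave, $\Gamma(1)=0$, and its derivative satisfies $1\le\dot\Gamma\le C_\alpha$ on $[1/2,\infty)$. Thus $|\Gamma(\xi)|\lesssim_\alpha\ep|p|$ and, by concavity, $\Gamma(\xi)\ge\ep p\,\dot\Gamma(\xi)$. If $r$ is larger than some $r_\alpha$ depending only on $\alpha$, then $v'<0$ and $-(pv)'\ge\frac{2-\alpha}2r^{\alpha-3}$. For such $r$,
\[
-\big(\Gamma(\xi)v\big)'\ge-\ep\,\dot\Gamma(\xi)\,(pv)'\ge\ep\,\frac{2-\alpha}2\,r^{\alpha-3}.
\]
For $r\le r_\alpha$ we have $|(\Gamma(\xi)v)'|\lesssim_\alpha\ep z^2$. In both cases the third term of $\kk$ is at least $\ep(c_\alpha z^2r^{\alpha-3}Q-C_\alpha\mm)$.

The remaining two terms are errors. By \eqref{Ptilde},
\[
|\Gamma(\xi)v\la P'u,u\ra|\lesssim_\alpha\ep|z|r^{\alpha-2}\big(r^{-2}\|u\|^2+r^{-3}\|u\|\|\nabla u\|\big)\lesssim\ep\big(r^{\alpha-4}\|u\|^2+\mm\big).
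\]
Since $|\xi-1|+|\eta-1|\lesssim_\alpha\ep|p|$ and $L_-=L_+-2R$, the bound \eqref{Gbound} gives
\[
|\la G,\widetilde Xu\ra|\lesssim_\alpha\ep\,\mm^{1/2}|z|r^{\alpha-7/2}\big(\|L_+u\|+\|Ru\|\big)\lesssim\ep\big(\mm^{1/2}\bb^{1/2}+\mm\big).
\]
The claim \eqref{bulk} follows from Young's inequality.

We now integrate \eqref{id2}, using \eqref{stokes} with $c=\rH$ and the constant $C_0$ above. The outer boundary term is nonnegative, so no weighted decay of $u$ has to be assumed. Letting $n\to\infty$ and using \eqref{sizes} for the data and the source, we get
\begin{equation}\label{weighted}
\int_{t_2}\dd+\FF+\ep\iint\bb\le C_\alpha\ep\iint\big(\mm+r^{\alpha-4}\|u\|^2\big)+C_{\alpha,\ep}\II .
\end{equation}

\smallskip
\emph{Step 2: a Hardy inequality along $L_+$.} With $\omega=z^2r^{\alpha-2}$,
\[
\pr_t\big((1+\nu)\omega\|u\|^2\big)+\pr_r\big(\mu\omega\|u\|^2\big)-(\mu\omega)'\|u\|^2=2\omega\la u,L_+u\ra .
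\]
Here $-(\mu\omega)'=(2-\alpha)r^{\alpha-3}+O(r^{\alpha-4})$, and the right-hand side is at most $\frac{2-\alpha}2r^{\alpha-3}\|u\|^2+C_\alpha\bb$. The flux $\mu\omega\|u\|^2$ is nonnegative and vanishes on the horizon. Hence
\begin{equation}\label{hardy}
\mathcal U:=\int_{t_2}\omega\|u\|^2+\iint r^{\alpha-3}\|u\|^2\lesssim_\alpha\II+\iint\big(\bb+r^{\alpha-4}\|u\|^2\big).
\end{equation}

\smallskip
\emph{Step 3: absorption.} By \eqref{hardy} we may add $\ep\,\mathcal U$ to the left-hand side of \eqref{weighted}, after increasing the constants. We then use $C_\alpha r^{\alpha-4}\le\frac12r^{\alpha-3}+C'_\alpha r^{-4}$, followed by Lemma \ref{morawetz}, to obtain
\[
\int_{t_2}\dd+\FF+\ep\iint\bb+\frac\ep2\,\mathcal U\le C_\alpha\ep\Big(\int_{t_2}\dd_0+\FF\Big)+C_{\alpha,\ep}\II .
\]
Since $\dd_0\le2\dd$, we can fix $\ep=\ep(\alpha)$ so small that the first term on the right is absorbed. All absorbed quantities are finite, see \eqref{finite}. Using Lemma \ref{morawetz} once more,
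\begin{equation}\label{closed}
\int_{t_2}\big(\dd+\omega\|u\|^2\big)+\iint\big(\bb+\mm+r^{\alpha-3}\|u\|^2\big)\lesssim_\alpha\II .
\end{equation}

For $r\ge c>2$ we have $\mu\approx_c1$, so by \eqref{sizes} and \eqref{Q} the first integral controls $E^c(t_2)$. The second controls $K^c$. Indeed, $\pr_t=\frac12(L_++L_-)$, $\pr_r=\mu^{-1}(R-\nu\pr_t)$ with $|\nu|\lesssim|z|$, and $r^{\alpha-3}\|Ru\|^2$ is $\lesssim\mm$ for $r\le4$ and $\lesssim\bb$ for $r\ge4$.
\end{proof}

\subsection{The horizon}

\begin{proof}[Proof of Theorem \ref{main}]
For $c_0\le r\le9/4$ we have $\chi=1$. Hence, with $Y=\pr_t-\pr_r$,
\[
L_-=\mu Y,\qquad L_+=2\pr_t-\mu Y,\qquad \nn\approx\|L_+u\|^2+\|Yu\|^2+Q .
\]
Let $\zeta(r)\ge0$ be smooth, equal to $e^{\lambda r}$ for $r\le17/8$ and to $0$ for $r\ge9/4$. We apply Proposition \ref{identity} with $\xi=\zeta$ and $\eta=\zeta/\mu$, that is, with $X=\zeta(L_++Y)$. All the factors $\mu^{-1}$ cancel, so the identity
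\[
\pr_t\ee+\pr_r\jj+\kk=2\la F+G,Xu\ra
\]
has smooth coefficients and holds across the horizon. By \eqref{coercive}, $\ee\approx\zeta\nn$. With $\sigma=(1-\mu)/\rho^2\approx1$,
\[
-\jj=\zeta\big(\|L_+u\|^2-\mu\|Yu\|^2+\sigma Q\big),
\]
which is nonnegative at $r=c_0$ because $\mu(c_0)\le0$. For $r\le17/8$,
\[
\kk=\zeta\big[\lambda\|L_+u\|^2+(\mu'-\lambda\mu)\|Yu\|^2+(\lambda\sigma+\sigma')Q+\sigma\la P'u,u\ra\big].
\]

Since $|\la P'u,u\ra|\lesssim Q$, we can fix an absolute constant $\lambda\ge1$ for which the last two terms in the bracket add up to at least $Q$. At $a=0$, $r=2$ we have $\mu'-\lambda\mu=1/2$. So there is an absolute $\delta\in(0,1/8)$ such that $\mu'-\lambda\mu\ge1/4$ on $[c_0,2+\delta]$ when $\bar\ep$ is small. Also $|\la G,Xu\ra|\lesssim a\,\nn$. Consequently $\kk-2\la G,Xu\ra$ is $\gtrsim\nn$ on $[c_0,2+\delta]$, and is $O(\nn)$ on $[2+\delta,9/4]$, where $|z|\approx1$. Integrating with \eqref{stokes} and $c=c_0$,
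\[
\int_{c_0}^{2+\delta}\nn(t_2,r)\,dr+\int_{t_1}^{t_2}\!\!\int_{c_0}^{2+\delta}\nn\,dr\,dt\lesssim\II+K^{2+\delta}.
\]
Together with Lemma \ref{exterior} for $c=2+\delta$, this proves \eqref{goal}.

The smallness of $a$ and of $\rH-c_0$ was used only against absolute constants. Thus $\bar\ep$ does not depend on $\alpha$.
\end{proof}

\appendix
\section{Explicit formulas in Kerr spaces}

Inverting \eqref{metric} we find, on axially symmetric functions,
\begin{equation}\label{box}
q^2\square=\mu^{-1}\big(R\rho^2R-\rho^2\pr_t^2\big)+\kappa\pr_t^2+\frac1{\sin\theta}\pr_\theta\sin\theta\,\pr_\theta .
\end{equation}
The coordinate density of $dV$ is $q^2\sin\theta$, and that of $dV_t$ is $|\g^{tt}|^{1/2}q^2\sin\theta$. By \eqref{box} and \eqref{Lpm}, $-q^2\g^{tt}=\rho^2(1-\nu^2)/\mu-\kappa\approx r^2$. So both densities are $\approx r^2\sin\theta$.

\begin{proof}[Proof of Lemma \ref{reduced}]
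Let $U=A^{-1}\D A$ and $V=A^{-1}\D B$. The second equation in \eqref{ernst} says that $\Div V=U\cdot V$. Therefore \eqref{system} can be written as
\begin{equation}\label{symmetric}
\square\Psi+J(2V\cdot\D+\Div V)\Psi-S\Psi=(\NN_\phi,\NN_\psi),\qquad
S=\begin{pmatrix}2V\cdot V&-U\cdot V\\-U\cdot V&U\cdot U+V\cdot V\end{pmatrix}.
\end{equation}
With $b=\pr_rB/A$ and $\beta=\pr_\theta B/A$,
\[
q^2(2V\cdot\D+\Div V)=2\rho^2bR+(\rho^2\mu b)'+\Omega,\qquad \Omega:=2\beta\pr_\theta+\frac{\pr_\theta(\beta\sin\theta)}{\sin\theta}.
\]
We substitute $\Psi=u/\rho$ in \eqref{symmetric}, multiply by $-\mu q^2/\rho$, and use \eqref{box} together with
\[
\rho^{-1}R\rho^2R(u/\rho)=R^2u-v\rho(\mu\rho')'u,\qquad \rho^{-1}\big(2\rho^2bR+(\rho^2\mu b)'\big)(u/\rho)=2bRu+(\mu b)'u .
\]
This gives \eqref{eq}, with
\[
P=\rho(\mu\rho')'+q^2S-\diag\big(0,4/\sin^2\theta\big)-J\Omega .
\]
The operator $P$ is symmetric, since $S$ is symmetric and, integrating by parts,
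\begin{equation}\label{Omega}
\la J\Omega u,\tilde u\ra=\la\beta J\pr_\theta u,\tilde u\ra+\la\beta J\pr_\theta\tilde u,u\ra .
\end{equation}

It remains to estimate the coefficients. Let $O_k$ stand for $r^{-k}$ times a smooth function of $(a,1/r,\cos\theta)\in[0,1/10]\times[0,2/3]\times[-1,1]$. Then $\pr_rO_k=O_{k+1}$ and $\pr_\theta O_k=\sin\theta\,O_k$. By \eqref{AB},
\[
A=r^2\sin^2\theta\,(1+aO_2),\qquad B=-2a(3\cos\theta-\cos^3\theta)+a\sin^4\theta\,O_2 ,
\]
where the factor $1+aO_2$ is at least $1$. Hence
\[
b=aO_5,\qquad \beta=a\sin\theta\,O_2,\qquad \frac{\pr_rA}A=\frac2r+aO_3,\qquad \frac{\pr_\theta A}A=2\cot\theta+a\sin\theta\,O_2 .
\]
For functions $g_1,g_2$ of $(r,\theta)$ we have $q^2\D g_1\cdot\D g_2=\Delta\,\pr_rg_1\pr_rg_2+\pr_\theta g_1\pr_\theta g_2$. It follows that
\[
q^2S=\diag\Big(0,\frac4{\sin^2\theta}-\frac8r\Big)+aO_2,\qquad \rho(\mu\rho')'=r\mu'+\frac{a^2\mu}{\rho^2}=\frac2r+aO_2 .
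\]
Thus $\widetilde P=aO_2-J\Omega$, and \eqref{Ptilde} follows from \eqref{Omega}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DR1} M. Dafermos and I. Rodnianski, \emph{The red-shift effect and radiation decay on black hole spacetimes}, Comm. Pure Appl. Math. \textbf{62} (2009), 859--919.

\bibitem{DR2} M. Dafermos and I. Rodnianski, \emph{A new physical-space approach to decay for the wave equation with applications to black hole spacetimes}, arXiv:0910.4957.

\bibitem{HMV} G. Holzegel, G. Mavrogiannis and R. Velozo Ruiz, \emph{A note on integrated local energy decay estimates for spherically symmetric black hole spacetimes}, arXiv:2403.02533.

\bibitem{IK} A. D. Ionescu and S. Klainerman, \emph{On the global stability of the wave-map equation in Kerr spaces with small angular momentum}, Ann. PDE \textbf{1} (2015), Art. 1; arXiv:1412.5679.

\bibitem{Jo} T. W. Johnson, \emph{The linear stability of the Schwarzschild solution to gravitational perturbations in the generalised wave gauge}, arXiv:1810.01337.

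\bibitem{MMTT} J. Marzuola, J. Metcalfe, D. Tataru and M. Tohaneanu, \emph{Strichartz estimates on Schwarzschild black hole backgrounds}, Comm. Math. Phys. \textbf{293} (2010), 37--83.

\bibitem{St1} J. Stogin, \emph{Global stability of the nontrivial solutions to the wave map problem from Kerr $|a|\ll M$ to the hyperbolic plane under axisymmetric perturbations preserving angular momentum}, arXiv:1610.03910.

\bibitem{St2} J. Stogin, \emph{Nonlinear wave dynamics in black hole spacetimes}, PhD thesis; arXiv:2603.14638.

\bibitem{We} G. Weinstein, \emph{On rotating black holes in equilibrium in general relativity}, Comm. Pure Appl. Math. \textbf{43} (1990), 903--948.

\end{thebibliography}

\end{document}
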